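# A least-squares proof of Pisier's theorem on the row–column $K$-functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier computed, up to a factor 2, the $K$-functional between the row and column spaces over a semifinite von Neumann algebra. We give a short direct proof with the same constants. Take a best $L_2$-approximation of the given sequence by a bounded row plus a bounded column. Testing the hypothesis on the left and right supports of the error shows that the error is zero. We also show that the constants are optimal.

## 1. Introduction

Let $M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. For a finite or infinite sequence $x=(x_n)$ in $M$, put

$$
\|x\|_R=\Big\|\sum_n x_nx_n^*\Big\|^{1/2},\qquad
\|x\|_C=\Big\|\sum_n x_n^*x_n\Big\|^{1/2},\qquad
\|x\|_2=\Big(\sum_n\tau(x_n^*x_n)\Big)^{1/2}.
$$

For infinite sequences these are suprema over partial sums, possibly infinite. The spaces $M(R)$ and $M(C)$ consist of the sequences with $\|x\|_R<\infty$ and $\|x\|_C<\infty$, respectively. For $h,k\in M$ we write $hxk=(hx_nk)$.

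For $t>0$ define

$$
K_t(a)=\inf_{a=b+c}\big(\|b\|_R+t\|c\|_C\big),\qquad
k_t(a)=\sup_{P,Q}\frac{\|PaQ\|_2}{\max\{\tau(P)^{1/2},\,t^{-1}\tau(Q)^{1/2}\}}.
$$

The supremum runs over projections $P,Q\in M$ of finite trace, not both zero. The main theorem of [5], Theorem 3.1 there, is the following.

**Theorem 1 (Pisier).** *For every $a\in M(R)+M(C)$ and every $t>0$,*

$$
k_t(a)\le K_t(a)\le 2k_t(a).
$$

The first inequality follows from the triangle inequality. We prove the second in the following form, which bounds the two summands separately.

**Theorem 2.** *Let $\alpha,\beta\ge0$, and let $a$ be any sequence in $M$ such that*

$$
\|PaQ\|_2^2\le\alpha^2\tau(P)+\beta^2\tau(Q) \tag{1}
$$

*for all projections $P,Q\in M$ of finite trace. Then $a=b+c$ with $\|b\|_R\le\alpha$ and $\|c\|_C\le\beta$.*

### Previous work

The commutative ancestor of Theorem 1 is a lemma of Varopoulos [6] on splitting a scalar matrix into a part with bounded rows and a part with bounded columns. He proved it by induction on the size of the matrix. Davidson and Donsig [3, §2] treated the scalar analogue of condition (1) by the max-flow min-cut theorem. Pisier [4] proved and extended Varopoulos's lemma by duality.

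The only proof of Theorem 1 that I know in the literature is Pisier's [5]. It has four stages.

1. By duality, the theorem is reduced to a convex-hull statement about the unit ball of a weighted intersection of the preduals.
2. Two densities are diagonalized, and the Schur multiplier formed from the minima of their eigenvalues is factored out.
3. This multiplier is written as an integral of indicators of rectangles, and each resulting piece is estimated entrywise.
4. The result is carried from $B(\ell_2)$ to general $M$ by reducing to a finite algebra, perturbing the densities to be invertible, and approximating them by step operators.

### What is new

The contribution of this note is the proof. The decomposition is obtained as the solution of a least-squares problem, and hypothesis (1) is applied to **a single pair of projections**, the supports of the error. There is no duality of sums and intersections, convex-hull lemma, integral over level sets, or discretization. One computation covers matrices and all algebras with a finite trace, and the general case follows by compression. The tools are polar decomposition and weak-* compactness.

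Theorem 2 is not stated in [5], although Pisier's argument can be adapted to give it. Section 4, which is not needed for the proof, shows that both constants in Theorem 1 are optimal for every $t$. I have not seen this recorded.

The general idea of extracting algebraic identities from an extremal row–column decomposition appears in work of Cadilhac [1] and Cadilhac–Ricard [2] on Khintchine-type inequalities. They minimize $L_1$-norms over exact decompositions, whereas we minimize the $L_2$-error under operator norm constraints. Step 3 below is an equality-case argument of the kind used in [2].

## 2. Proof of Theorem 2

We use two elementary facts. First, for $h\in M_+$ with $\tau(h^2)<\infty$,

$$
\|hx\|_2^2=\tau\Big(h\sum_n x_nx_n^*\,h\Big)\le\|x\|_R^2\,\tau(h^2),
\qquad\text{and likewise}\qquad
\|xh\|_2^2\le\|x\|_C^2\,\tau(h^2). \tag{2}
$$

Second, the convex set

$$
D=\{(b,c):\ \|b\|_R\le\alpha,\ \|c\|_C\le\beta\}
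$$

is compact for coordinatewise weak-* convergence. Indeed, each coordinate is bounded, and the operator norm of a finite row or column is weak-* lower semicontinuous.

In Steps 1–4, assume that $\tau(1)<\infty$ and that all sequences have a fixed finite length $N$. Give $M^N$ the real inner product

$$
\langle x,y\rangle=\operatorname{Re}\sum_n\tau(y_n^*x_n).
$$

**Step 1. Minimize the error.** The norm $\|x\|_2=\sup\{\langle x,y\rangle: y\in M^N,\ \|y\|_2\le1\}$ is weak-* lower semicontinuous. So we can choose $(b,c)\in D$ for which

$$
x=a-b-c
$$

has the least possible norm $\|x\|_2$. We will show that $x=0$.

**Step 2. Take the two polar decompositions of the error.** Put

$$
f=\Big(\sum_n x_nx_n^*\Big)^{1/2},\qquad g=\Big(\sum_n x_n^*x_n\Big)^{1/2},
$$

and let $P$ and $Q$ be the support projections of $f$ and $g$. Polar decomposition of $x$, viewed first as a row and then as a column, gives $u,v\in M^N$ with

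$$
x=fu=vg,\qquad \sum_n u_nu_n^*=P,\qquad \sum_n v_n^*v_n=Q.
$$

In particular, $x=PxQ$, $\|u\|_2^2=\tau(P)$ and $\|v\|_2^2=\tau(Q)$. Moreover, in the norm $\|\cdot\|_2$,

$$
u=\lim_{\varepsilon\downarrow0}(f+\varepsilon)^{-1}x,\qquad
v=\lim_{\varepsilon\downarrow0}x(g+\varepsilon)^{-1}. \tag{3}
$$

Indeed, $\|u-(f+\varepsilon)^{-1}x\|_2^2=\tau\big(\varepsilon^2(f+\varepsilon)^{-2}P\big)\to0$ by normality of $\tau$, and similarly for $v$.

It follows from (3) that $uQ=u$ and $Pv=v$. Also, for all $h,k\in M_+$, the trace property gives

$$
\langle hx,xk\rangle=\|h^{1/2}xk^{1/2}\|_2^2\ge0.
$$

Take $h$ to be $(f+\varepsilon)^{-1}$ or $1$, and $k$ to be $(g+\varepsilon)^{-1}$ or $1$. Then (3) yields

$$
\langle u,v\rangle\ge0,\qquad \langle u,x\rangle\ge0,\qquad \langle x,v\rangle\ge0. \tag{4}
$$

**Step 3. Minimality gives $Pb=\alpha u$ and $cQ=\beta v$.** Since $\|\alpha u\|_R\le\alpha$, we can move $b$ towards $\alpha u$ without leaving $D$. Thus

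$$
\|x-s(\alpha u-b)\|_2^2\ge\|x\|_2^2\qquad(0\le s\le1).
$$

Differentiating at $s=0$ gives $\langle x,b\rangle\ge\alpha\langle x,u\rangle=\alpha\tau(f)$. Using this, the identity $x=fu$, and (2), we get

$$
\begin{aligned}
\|f^{1/2}(b-\alpha u)\|_2^2
&=\|f^{1/2}b\|_2^2-2\alpha\langle x,b\rangle+\alpha^2\tau(f)\\
&\le\alpha^2\tau(f)-2\alpha^2\tau(f)+\alpha^2\tau(f)=0.
\end{aligned}
$$

The operators $f^{1/2}$ and $P$ have the same kernel, so $Pb=\alpha Pu=\alpha u$. Taking adjoints exchanges rows and columns, so the same argument gives $cQ=\beta v$.

**Step 4. Apply the hypothesis to $P$ and $Q$.** By Steps 2 and 3,

$$
PaQ=(Pb)Q+P(cQ)+PxQ=\alpha u+\beta v+x.
$$

By (4), these three terms have pairwise nonnegative inner products. Therefore

$$
\|PaQ\|_2^2\ \ge\ \alpha^2\tau(P)+\beta^2\tau(Q)+\|x\|_2^2.
$$

Comparing with (1) gives $x=0$, that is, $a=b+c$.

**Step 5. Remove the finiteness assumptions.** Now let $\tau$ be semifinite and let $a$ be any sequence satisfying (1). The projections $e\in M$ of finite trace form a directed set that increases strongly to $1$.

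For each such $e$ and each $N$, the sequence $(ea_ne)_{n\le N}$ satisfies (1) in $eMe$. Apply Steps 1–4 there and extend the resulting sequences by zeros. This gives $(b^{e,N},c^{e,N})\in D$ with

$$
b^{e,N}_n+c^{e,N}_n=ea_ne\qquad(n\le N).
$$

By compactness, this net has a cluster point $(b,c)\in D$ as $e\uparrow1$ and $N\to\infty$. Since $ea_ne\to a_n$ weak-* for each $n$, we have $b+c=a$. ∎

## 3. Proof of Theorem 1

Suppose $a=b+c$ with $b\in M(R)$ and $c\in M(C)$. For projections $P,Q$ of finite trace, (2) gives

$$
\|PaQ\|_2\le\|Pb\|_2+\|cQ\|_2\le\|b\|_R\,\tau(P)^{1/2}+\|c\|_C\,\tau(Q)^{1/2}. \tag{5}
$$

The right side is at most $(\|b\|_R+t\|c\|_C)\max\{\tau(P)^{1/2},t^{-1}\tau(Q)^{1/2}\}$. Hence $k_t(a)\le K_t(a)$.

Conversely, by the definition of $k_t$, condition (1) holds with $\alpha=k_t(a)$ and $\beta=k_t(a)/t$. Theorem 2 gives

$$
K_t(a)\le\alpha+t\beta=2k_t(a).\qquad∎
$$

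The second half uses only $k_t(a)<\infty$. So it also shows that every sequence with $k_t(a)<\infty$ belongs to $M(R)+M(C)$.

## 4. The constants are optimal

**Proposition 3.** *Let $M=B(\ell_2)$ with its usual trace, and fix $t>0$. Neither constant in Theorem 1 can be improved.*

*Proof.* Let $e_{ij}$ denote the matrix units. For $a=(e_{11},0,0,\dots)$ we have $K_t(a)\le\min\{1,t\}\le k_t(a)$, where the second inequality comes from $P=Q=e_{11}$. So the constant 1 is optimal.

For the constant 2, fix an integer $m\ge1$. Choose disjoint sets $I,J,I',J'\subset\mathbb N$ of sizes $m,1,m^3,m^4$, respectively. Let $a$ list the operators

$$
e_{ij}\quad\big((i,j)\in I\times J\big)
\qquad\text{and}\qquad
t^{-1}m^{-3/2}e_{ij}\quad\big((i,j)\in I'\times J'\big),
$$

followed by zeros.

We first bound $k_t(a)$ from above. Let $P,Q$ be finite-rank projections, not both zero, and put $s=\max\{\tau(P),t^{-2}\tau(Q)\}$. We have $\|Pe_{ij}Q\|_2^2=P_{ii}Q_{jj}$. Also $\sum_{i\in S}P_{ii}\le\min\{|S|,\tau(P)\}$ for every finite set $S$, and similarly for $Q$. Hence

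$$
\frac{\|PaQ\|_2^2}{s}\le\min\Big\{1,\frac ms\Big\}+\min\Big\{1,\frac s{m^3}\Big\}\le1+\frac1m.
$$

The last inequality follows by considering $s\ge m^2$ and $s\le m^2$ separately. Thus $k_t(a)\le(1+1/m)^{1/2}$.

Next we bound $K_t(a)$ from below. Let $a=b+c$. Apply (5) to the coordinate projections of $(I,J)$, and then to those of $(I',J')$. After rescaling, this gives

$$
1\le\|b\|_R+m^{-1/2}\|c\|_C,\qquad
1\le t\,m^{-1/2}\|b\|_R+t\|c\|_C.
$$

Adding these inequalities and taking the infimum over decompositions, we obtain

$$
2\le\big(1+m^{-1/2}\max\{t,t^{-1}\}\big)K_t(a).
$$

Together with Theorem 1, the two bounds show that $K_t(a)/k_t(a)\to2$ as $m\to\infty$. ∎
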